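\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Contact numbers in high dimensions]
{Contact numbers of ball packings in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $c(n,d)$ be the largest number of touching pairs in a packing of
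$n$ congruent balls in $\R^d$. Erd\H{o}s (1975) asked for estimates
of this number. We treat the problem when $d\to\infty$. We prove
that almost all pairs can touch if and only if $n=o(d^{3/2})$, and
that a positive proportion of the pairs can touch if and only if
$n=d^{O(1)}$. Between these thresholds, $c(n,d)=(1/4+o(1))n^2$
whenever $n/d^{3/2}\to\infty$ and $n\le d^2/16$. We also find
$c(n,d)$ exactly for $n\le2d$, and show that $\binom n2-c(n,d)$ has
order $n^2d^{-1/3}+n^4d^{-3}$ for $(2+\varepsilon)d\le n\le d^{3/2}$.
The proofs use spectral moments of a nonnegative matrix supported
on the pairs that do not touch, a Lorentzian change of centre, and
moments of the resulting inner products.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}
\label{sec:introduction}

Consider $n$ congruent balls in $\R^d$ with pairwise disjoint
interiors. A \emph{contact} is a pair of balls that touch, and the
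\emph{contact number} $c(n,d)$ is the largest possible number of
contacts. Equivalently, $c(n,d)$ is the largest number of times that
the minimum distance can occur among $n$ points of $\R^d$. For
$n\ge2$, put
\[
 \rho(n,d)=\frac{c(n,d)}{\binom n2},\qquad
 g(n,d)=\binom n2-c(n,d).
\]
In the plane, Harborth~\cite{Harborth1974} proved that
\[
 c(n,2)=\bigl\lfloor3n-\sqrt{12n-3}\bigr\rfloor.
\]
In three dimensions, Bezdek and Reid~\cite{BezdekReid2013} showed
that $c(n,3)<6n-0.926\,n^{2/3}$. In every dimension,
\begin{equation}
\label{eq:kissing}
 c(n,d)\le\frac{\tau_d\,n}{2},
\end{equation}
where $\tau_d$ is the kissing number, and Bezdek~\cite{Bezdek2002}
improved \eqref{eq:kissing} by a boundary term of order
$n^{(d-1)/d}$. These results belong to the following problem, whose
history is surveyed by Bezdek and Khan~\cite{BezdekKhan2018}.

\begin{problem}[{Erd\H{o}s~\cite{Erdos1975}}]
\label{prob:Erdos}
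Estimate $c(n,d)$.
\end{problem}

The kissing number grows exponentially with $d$. Hence
\eqref{eq:kissing} and its refinement are weaker than the trivial
bound $\binom n2$ as long as $n$ is subexponential in $d$. Our first
theorem locates the two thresholds of Problem~\ref{prob:Erdos} in
high dimensions, and identifies a plateau between them.

\begin{theorem}
\label{thm:density}
Let $d\to\infty$, and let $n=n(d)\ge2$.
\begin{enumerate}
\item[(i)] $\rho(n,d)\to1$ if and only if $n=o(d^{3/2})$.
\item[(ii)] $\rho(n,d)\to1/2$ if $n/d^{3/2}\to\infty$ and
 $n\le d^2/16$.
\item[(iii)] $\rho(n,d)\to0$ if and only if $\log n/\log d\to\infty$.
\end{enumerate}
Moreover, for all $n$ and $d$,
\begin{equation}
\label{eq:mantel}
 c(n,d)\le\frac{n^2}{4}+10\,n\,(d+1)^{3/2}.
\end{equation}
\end{theorem}

Thus, although at most $d+1$ congruent balls can touch pairwise,
nearly $d^{3/2}$ of them can touch in almost all pairs. In that
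range we can also count the missing contacts.

\begin{theorem}
\label{thm:gaps}
The number $g(n,d)$ has the following properties.
\begin{enumerate}
\item[(i)] $g(n,d)=0$ for $n\le d+1$, $g(d+2,d)=1$, and
 $g(n,d)=n-d$ for $d+3\le n\le2d$.
\item[(ii)] For every $\varepsilon>0$ there is $\kappa>0$ such that,
 for all sufficiently large $d$ and
 $(2+\varepsilon)d\le n\le d^{3/2}$,
 \begin{equation}
 \label{eq:order}
  \kappa\left(\frac{n^2}{d^{1/3}}+\frac{n^4}{d^3}\right)
  \le g(n,d)\le
  512\left(\frac{n^2}{d^{1/3}}+\frac{n^4}{d^3}\right).
 \end{equation}
\item[(iii)] If $d\to\infty$, $n/d\to\infty$, and $n\le d^{4/3}/2$,
 then
 \[
  g(n,d)=\left(\frac12+o(1)\right)\frac{n^2}{d^{1/3}}.
 \]
\end{enumerate}
\end{theorem}

The coefficient $2$ in part~(ii) cannot be lowered: the number of
missing contacts jumps from $d$ at $n=2d$ to order $d^{5/3}$ at
$n=(2+\varepsilon)d$. We do not determine the limit of $\rho(n,d)$
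when $n$ has order exactly $d^{3/2}$, or when $n=d^a$ with a fixed
$a\ge2$. The case of Problem~\ref{prob:Erdos} in which $d\ge3$ is
fixed is also outside the scope of this paper.

Recent work on contacts concerns fixed dimensions.
Strachan~\cite{Strachan2026} studies $c(n,3)$, and Bockhaus and
Glazyrin~\cite{BockhausGlazyrin2026} bound the average number of
contacts when the radii are arbitrary. We know of no earlier
asymptotic result on $c(n,d)$ in the ranges above. The closest
earlier arguments concern other problems. The trace of the cube of
a matrix of inner products or distances was used by
Rosenfeld~\cite{Rosenfeld1991} for almost orthogonal lines, and by
Polyanskii~\cite{Polyanskii2019} and Kupavskii, Mustafa and
Swanepoel~\cite{KMS2019} for almost-equidistant sets. Extending a
bound of Rankin~\cite{Rankin1955}, Balla~\cite{Balla} showed that a
spherical code in $\R^d$ with inner products at most $o(d^{-2/3})$
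has at most $(2+o(1))d$ points. Lemma~\ref{lem:third} below is an
argument of this kind. Positivity of the moments of inner products
is the basis of the bounds of Sidel'nikov~\cite{Sidelnikov1974},
Delsarte, Goethals and Seidel~\cite{DGS1977}, and
Levenshtein~\cite{Levenshtein1992}. All our packings come from
classical codes, which are credited in
Section~\ref{sec:constructions}.

Here is an outline of the upper bounds on $c(n,d)$. The excess
squared distances form a nonnegative matrix $A$, supported on the
pairs that do not touch. All but $d+2$ eigenvalues of $A$ equal $1$.
Its third spectral moment therefore forces every large principal
submatrix to have a large Perron eigenvalue. The centres need not
lie on a sphere, so bounds for spherical codes do not apply
directly. We minimize a truncated logarithmic potential on
hyperbolic space, and obtain vectors with weighted mean zero whose
inner products are at most $1$, with equality exactly at the
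contacts. The bound on principal submatrices shows that the
truncation affects few balls. The second and third spectral moments
then give the term $n^2d^{-1/3}$. The third moment of the inner
products gives the term $n^4d^{-3}$ and \eqref{eq:mantel}, and their
higher moments give Theorem~\ref{thm:density}(iii).

Notation and the basic identities are collected in
Section~\ref{sec:conventions}. Section~\ref{sec:centre} contains the
bound on principal submatrices and the change of centre. The
packings are constructed in Section~\ref{sec:constructions}, and the
matching estimates are proved in Section~\ref{sec:estimates}.
Section~\ref{sec:main-proof} deduces Theorems~\ref{thm:density}
and~\ref{thm:gaps}.

\section{Conventions}
\label{sec:conventions}

\subsection{Packings and contact densities}

We take all balls to have diameter $\sqrt2$. A \emph{packing} is
then a set $P=\{p_1,\ldots,p_n\}\subseteq\R^d$ with
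$\|p_i-p_j\|^2\ge2$ for $i\ne j$. An unordered pair $\{i,j\}$ is a
\emph{contact} if equality holds, and a \emph{gap} otherwise. The
numbers of contacts and gaps are $c(P)$ and $g(P)$. Throughout,
\[
 D=d+1.
\]

Any finite set of at least two points can be scaled to a packing
whose contacts are its closest pairs. If the points have equal
norms, these are the pairs with the largest inner product. A
uniformly random $n$-element subset of a packing has, in
expectation, the same proportion of contacts as the whole packing.
Hence
\begin{equation}
\label{eq:monotone}
 \rho(n,d)\ge\rho(n',d')\qquad(2\le n\le n',\ d\ge d').
\end{equation}

\subsection{Matrices, moments, and the Lorentzian form}

The \emph{gap matrix} $A$ of a packing has entries
\[
 A_{ii}=0,\qquad A_{ij}=\tfrac12\|p_i-p_j\|^2-1\quad(i\ne j).
\]
It is symmetric and nonnegative, and its positive entries correspond
to the gaps. For a set $S$ of indices, the principal submatrix $A_S$
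is the gap matrix of the corresponding subpacking. We write
$\lambda(B)$ for the largest eigenvalue of a symmetric matrix $B$,
and $\one$ for the all-ones column.

Put $M=I-A$ and $h_i=(1-\|p_i\|^2)/2$. For all $i$ and $j$,
\begin{equation}
\label{eq:M}
 M_{ij}=1-\tfrac12\|p_i-p_j\|^2=\ip{p_i}{p_j}+h_i+h_j.
\end{equation}
Equip $\R^{D+1}$ with the Lorentzian form
$[x,y]=x_1y_1+\cdots+x_Dy_D-x_{D+1}y_{D+1}$. Then \eqref{eq:M} says
that
\begin{equation}
\label{eq:lorentz}
 M_{ij}=[z_i,z_j],\qquad
 z_i=\Bigl(p_i,\frac{h_i+1}{\sqrt2},\frac{h_i-1}{\sqrt2}\Bigr).
\end{equation}
In particular, $M$ has at most $D$ positive eigenvalues and at most
one negative eigenvalue. A vector $x$ is \emph{timelike} if
$[x,x]<0$. The timelike vectors form two open cones. The Lorentzian
product of two timelike vectors is negative if they lie in the same
cone, and positive otherwise.

For Euclidean vectors $y_i$, real numbers $w_i$, and an integer
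$k\ge1$,
\begin{equation}
\label{eq:tensor}
 \sum_{i,j}w_iw_j\ip{y_i}{y_j}^k
 =\Bigl\|\sum_iw_i\,y_i^{\otimes k}\Bigr\|^2\ge0.
\end{equation}
Sums over $i,j$ run over ordered pairs and include $i=j$. For $N$
unit vectors $u_i\in\R^D$, Cauchy--Schwarz applied to the at most
$D$ nonzero eigenvalues of their Gram matrix gives
\begin{equation}
\label{eq:frame}
 \sum_{i,j}\ip{u_i}{u_j}^2\ge\frac{N^2}{D}.
\end{equation}

\section{Principal submatrices and a change of centre}
\label{sec:centre}

We begin by bounding the size of a packing in terms of the Perron
eigenvalue of its gap matrix. Applied to subpackings, this bound
will control the balls that are lost in the change of centre.

\begin{lemma}[A bound from the third spectral moment]
\label{lem:third}
Let $A$ be the gap matrix of a packing of $n\ge1$ balls in $\R^d$,
and let $\lambda=\lambda(A)$. Then
\begin{equation}
\label{eq:third}
 n\le2D+1+\frac{\lambda^3-3\lambda}{2}.
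\end{equation}
In particular, $\lambda\le1$ implies $n\le2D+1$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of
$A=I-M$. By \eqref{eq:lorentz}, the numbers
$\lambda_2,\ldots,\lambda_n$ are at most $1$, and at most $D$ of
them differ from $1$. The polynomial $x^3-3x+2$ vanishes at $x=1$.
It is at most $4$ for $x\le1$, because $x^3-3x-2=(x+1)^2(x-2)$.
Therefore
\[
\begin{alignedat}{2}
 0&\le\tr(A^3)-3\tr A
 &&\quad\text{(by $A_{ij}\ge0$, $A_{ii}=0$)}\\
 &=\lambda^3-3\lambda-2(n-1)+\sum_{i=2}^n(\lambda_i^3-3\lambda_i+2)\\
 &\le\lambda^3-3\lambda-2(n-1)+4D.
\end{alignedat}
\]
This is \eqref{eq:third}. The last assertion follows since
$\lambda\ge0$.
\end{proof}

The next lemma is a truncated form of the conformal centring that
goes back to Hersch~\cite{Hersch1970}.

\begin{lemma}[The change of centre]
\label{lem:centre}
Consider a packing of $n\ge2D+2$ balls in $\R^d$, and let $b>0$.
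There are real numbers $a_i$, vectors $v_i\in\R^D$, and weights
$w_i\in[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $M_{ij}=\ip{v_i}{v_j}-a_ia_j$ for all $i,j$.
\item[(b)] $w_i=1$ if $a_i\ge b^{-1/2}$, and $w_i=0$ if
 $a_i\le(2b)^{-1/2}$.
\item[(c)] $\sum_{i:\,w_i>0}w_iv_i/a_i=0$.
\item[(d)] $\lambda(A_S)\le1+\sum_{i\in S}\max\{a_i,0\}^2$ for every
 nonempty set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:third}, $\lambda=\lambda(A)>1$. Let $x$ be a
nonnegative unit eigenvector of $A$ for $\lambda$, and put
$\zeta=\sum_ix_iz_i$. Then $[\zeta,\zeta]=x^{\T}Mx=1-\lambda<0$.
Consider the hyperbolic space
\[
 H=\{\omega\in\R^{D+1}:[\omega,\omega]=-1,\ [\omega,\zeta]<0\},
\]
and put $a_i(\omega)=-[z_i,\omega]$ for $\omega\in H$.

Let $\varphi:\R\to[0,1]$ be continuous, equal to $0$ on
$(-\infty,(2b)^{-1/2}]$ and to $1$ on $[b^{-1/2},\infty)$. Define
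$\Psi(a)=\int_0^a\varphi(t)t^{-1}\,dt$ for $a>0$, and $\Psi(a)=0$
for $a\le0$. The function $\Psi$ is nonnegative and continuously
differentiable, and it tends to infinity as $a\to\infty$. Put
\[
 \Phi(\omega)=\sum_i\Psi\bigl(a_i(\omega)\bigr).
\]
On a sublevel set of $\Phi$, every $a_i(\omega)$ is bounded above,
and hence so is $-[\zeta,\omega]=\sum_ix_ia_i(\omega)$. A closed
subset of $H$ on which $-[\zeta,\omega]$ is bounded is compact.
Thus $\Phi$ attains its minimum at some $\omega\in H$.

Put $a_i=a_i(\omega)$, $w_i=\varphi(a_i)$, and $v_i=z_i-a_i\omega$.
The vectors $v_i$ lie in the Lorentzian orthogonal complement
$\omega^\perp$. The form is positive definite on this space, which
we identify with $\R^D$. Now (a) follows from \eqref{eq:lorentz},
and (b) follows from the choice of $\varphi$. The tangent space of
$H$ at $\omega$ is $\omega^\perp$, and the derivative of $\Phi$ in
a direction $\xi\in\omega^\perp$ is
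\[
 -\sum_i\Psi'(a_i)[z_i,\xi]
 =-\sum_{i:\,w_i>0}\frac{w_i}{a_i}\ip{v_i}{\xi}.
\]
It vanishes for every such $\xi$, which proves (c).

For (d), we may assume that $\lambda(A_S)>1$. Let $x'$ be a
nonnegative unit eigenvector of $A_S$ for this eigenvalue, extended
by zeros, and put $\zeta'=\sum_ix_i'z_i$. Then
\[
 [\zeta',\zeta']=1-\lambda(A_S)<0,\qquad
 [\zeta',\zeta]=(x')^{\T}Mx=(1-\lambda)\ip{x'}{x}\le0.
\]
So $\zeta'$ lies in the same timelike cone as $\zeta$ and $\omega$,
and $\sum_ix_i'a_i=-[\zeta',\omega]$ is positive. Consequently,
\[
\begin{alignedat}{2}
 \lambda(A_S)-1
 &=\Bigl(\sum_ix_i'a_i\Bigr)^2-\Bigl\|\sum_ix_i'v_i\Bigr\|^2
 &&\quad\text{(by (a))}\\
 &\le\Bigl(\sum_ix_i'\max\{a_i,0\}\Bigr)^2
 &&\quad\text{(by $\textstyle\sum_ix_i'a_i>0$)}\\
 &\le\sum_{i\in S}\max\{a_i,0\}^2
 &&\quad\text{(by Cauchy--Schwarz)},
\end{alignedat}
\]
as required.
\end{proof}

Whenever Lemma~\ref{lem:centre} is applied, we use the notation
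\[
 L=\{i:a_i<b^{-1/2}\},\qquad T=\{i:w_i>0\},\qquad
 y_i=\frac{v_i}{a_i}\quad(i\in T).
\]
We call $L$ the \emph{exceptional set}. Every index outside $L$
belongs to $T$ and has weight $1$. For distinct $i,j\in T$,
properties (a)--(c) give
\begin{equation}
\label{eq:y}
 \ip{y_i}{y_j}=1-\frac{A_{ij}}{a_ia_j},\qquad
 \|y_i\|^2=1+\frac1{a_i^2}\le1+2b,\qquad
 \sum_{i\in T}w_iy_i=0.
\end{equation}
Thus $\ip{y_i}{y_j}\le1$, with equality exactly when $\{i,j\}$ is a
contact.

\begin{lemma}[The size of the exceptional set]
\label{lem:exceptional}
In the setting of Lemma~\ref{lem:centre}, every integer $s$ with
$1\le s\le|L|$ satisfies
\begin{equation}
\label{eq:exceptional-one}
 s\le2D+1+\frac12\Bigl(1+\frac sb\Bigr)^3.
\end{equation}
If $\sqrt{2D}\le b\le D$, then also
\begin{equation}
\label{eq:exceptional-two}
 |L|\le\frac{11D^2}{b}.
\end{equation}
\end{lemma}

\begin{proof}
For $S\subseteq L$ of size $s$, property (d) gives
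$\lambda(A_S)\le1+s/b$. Lemma~\ref{lem:third}, applied to this
subpacking, proves \eqref{eq:exceptional-one}.

Now let $\sqrt{2D}\le b\le D$. By (d) and Lemma~\ref{lem:third}, at
most $2D+1\le3D^2/b$ indices have $a_i\le0$. Let $N$ be the number
of indices with $0<a_i<b^{-1/2}$, and put $u_i=v_i/\|v_i\|$ for
these indices. By (a), $\|v_i\|\ge1$, and
$\ip{u_i}{u_j}\le\alpha:=1/b$ for $i\ne j$. We bound $N$ by a cubic
polynomial of Levenshtein's type~\cite{Levenshtein1992}. Put
$\beta=b/D$, so that $2\alpha\le\beta\le1$ and $\alpha\beta=1/D$.
The polynomial
\[
 f(t)=(t-\alpha)(t+\beta)^2
 =t^3+(2\beta-\alpha)t^2+\beta(\beta-2\alpha)t-\frac\beta D
\]
is nonpositive for $t\le\alpha$, and $f(1)\le4$. Its nonconstant
coefficients are nonnegative. By \eqref{eq:tensor} and
\eqref{eq:frame},
\[
 4N\ge\sum_{i,j}f(\ip{u_i}{u_j})
 \ge\frac{(2\beta-\alpha)N^2}{D}-\frac{\beta N^2}{D}
 \ge\frac{\beta N^2}{2D}.
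\]
Hence $N\le8D^2/b$, and \eqref{eq:exceptional-two} follows.
\end{proof}

\section{Three families of packings}
\label{sec:constructions}

Each of the following families serves one part of
Theorem~\ref{thm:density}. The first is obtained from codes of
Kasami type~\cite{Kasami1966}. For $r=q$ it comes from the
two-weight code of an elliptic quadric;
see~\cite{CalderbankKantor1986}.

\begin{lemma}[Packings from a norm form]
\label{lem:norm}
Let $2\le r\le q$ be powers of the same prime. Then
\begin{equation}
\label{eq:norm}
 \rho(q^3r,\,q^2r+q)\ge1-\frac1r.
\end{equation}
Consequently, for all $n\ge2$ and $d\ge1$,
\begin{equation}
\label{eq:norm-all}
 1-\rho(n,d)\le1024\max\Bigl\{\frac1{d^{1/3}},\frac{n^2}{d^3}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Nm(x)=x^{q+1}$ and $\Tr(x)=x+x^q$ be the norm and trace from
$\F_{q^2}$ to $\F_q$. Choose an additive homomorphism $\pi$ from
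$\F_q$ onto a group $\Gamma$ of order $r$. For
$(h,u,\gamma)\in\F_q\times\F_{q^2}\times\Gamma$, define
\[
 f_{h,u,\gamma}(x)=\pi\bigl(h\Nm(x)+\Tr(ux)\bigr)+\gamma
 \qquad(x\in\F_{q^2}).
\]
Associate with this triple a vector in
$\R^{\F_{q^2}\times\Gamma}\oplus\R^{\F_q}$. Its first component is
the indicator of the graph of $f_{h,u,\gamma}$, and its second is
$\sqrt{q/r}$ times the indicator of $h$. All these vectors have
squared norm $q^2+q/r$. If two triples have difference
$(h,u,\gamma)\ne0$, then the inner product of their vectors is the
number of zeros of $f_{h,u,\gamma}$, increased by $q/r$ when $h=0$.

If $h=0$ and $u=0$, the inner product is $q/r$. If $h=0$ and
$u\ne0$, there are $q^2/r$ zeros, and the inner product is
$q(q+1)/r$. If $h\ne0$, then
\[
 h\Nm(x)+\Tr(ux)=h\Nm(x+u^q/h)-\Nm(u)/h.
\]
The norm takes the value $0$ once and every other value of $\F_q$
exactly $q+1$ times, and each fibre of $\pi$ has $q/r$ elements.
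Thus the inner product is $q(q+1)/r-q$ if $\gamma=\pi(\Nm(u)/h)$,
and $q(q+1)/r$ otherwise.

Since $q(q+1)/r<q^2+q/r$, the $q^3r$ vectors are distinct. After
scaling, they form a packing in which every point belongs to exactly
$(r-1)+(q-1)q^2$ gaps. This number is at most $(q^3r-1)/r$, which
proves \eqref{eq:norm}.

For \eqref{eq:norm-all}, put $t=\min\{d^{1/3},d^3/n^2\}$. There is
nothing to prove if $t<1024$. Otherwise let $r$ be the largest power
of $2$ with $r\le t/512$, and let $q$ be the largest power of $2$
with $2q^2r\le d$. Since $2r^3\le d$, we have $2\le r\le q$. Also
$q^2r+q\le d$, and $q^2>d/(8r)$ gives
\[
 (q^3r)^2>\frac{d^3}{512r}\ge\frac{d^3}{t}\ge n^2.
\]
By \eqref{eq:monotone} and \eqref{eq:norm},
$1-\rho(n,d)\le1/r\le1024/t$.
\end{proof}

The second family comes from the Kerdock codes. We use the following
result of Cameron and Seidel~\cite{CameronSeidel1973}; see
also~\cite{CCKS1997}. If $N\ge4$ is a power of $4$, then $\R^N$ has
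$N/2+1$ orthonormal bases such that vectors from different bases
have inner product $\pm N^{-1/2}$.

\begin{lemma}[Packings from unbiased bases]
\label{lem:kerdock}
If $2\le n\le d^2/16$, then $\rho(n,d)\ge1/2-4/d$.
\end{lemma}

\begin{proof}
Let $N$ be the largest power of $4$ with $N\le d$. Then $N\ge4$ and
$N>d/4$. The vectors of the bases above and their negatives form a
set of $N(N+2)>n$ unit vectors. The largest inner product of two
distinct vectors is $N^{-1/2}$, and each vector attains it with
exactly $N^2/2$ others. By \eqref{eq:monotone},
\[
 \rho(n,d)\ge\frac{N^2/2}{N(N+2)}\ge\frac12-\frac1N\ge\frac12-\frac4d.
 \qedhere
\]
\end{proof}

The third family comes from the Reed--Solomon codes.

\begin{lemma}[Packings from polynomials]
\label{lem:RS}
Fix an integer $a\ge1$. If $d\to\infty$ and $2\le n\le d^a$, then
$\rho(n,d)\ge1/(2a)!-o(1)$.
\end{lemma}

\begin{proof}
Put $t=2a$, and choose a prime $q$ with $\sqrt d/2\le q\le\sqrt d$.
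For large $d$, we have $q>t$ and $q^{t+1}\ge n$. Take the indicators
in $\R^{\F_q\times\F_q}$ of the graphs of the $q^{t+1}$ polynomials
over $\F_q$ of degree at most $t$. Two of these vectors have inner
product at most $t$, with equality exactly when the difference of
the polynomials has $t$ distinct roots in $\F_q$. There are
$(q-1)\binom qt$ such differences. By \eqref{eq:monotone},
$\rho(n,d)\ge(q-1)\binom qt/q^{t+1}=1/t!-o(1)$.
\end{proof}

\section{Lower bounds on the number of gaps}
\label{sec:estimates}

We now show that packings cannot have substantially more contacts
than these examples. For small packings, linear algebra suffices.

\begin{lemma}[Gaps and affine dependencies]
\label{lem:small}
A packing $P$ of $n\ge d+3$ balls in $\R^d$ has $g(P)\ge n-d$.
\end{lemma}

\begin{proof}
Put $k=n-d-1\ge2$, and suppose that $g(P)\le k$. At most $d+1$
points of $\R^d$ are pairwise equidistant, so any set of indices
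meeting every gap has at least $k$ elements. Hence there are exactly
$k$ gaps, and they are pairwise disjoint. The matrix $M$ is then
block diagonal, with $k$ blocks
$\left(\begin{smallmatrix}1&-\alpha\\-\alpha&1\end{smallmatrix}\right)$,
where $\alpha>0$ depends on the block, and with an identity block on
the remaining indices. In particular, $\dim\ker M\le k$.

The space
\[
 K=\Bigl\{x\in\R^n:\sum_ix_i=0,\ \sum_ix_ip_i=0\Bigr\}
\]
has dimension at least $k$. By \eqref{eq:M}, $Mx$ is a multiple of
$\one$ for every $x\in K$. Since $k\ge2$, the matrix $M$ is
singular. So some block has $\alpha=1$, and the indicator $u$ of
that block satisfies $Mu=0$ and $u^{\T}\one=2$. If $x\in K$ and
$Mx=\beta\one$, then $2\beta=u^{\T}Mx=0$. Thus $K\subseteq\ker M$.
As $u\in\ker M\setminus K$, we obtain $\dim K\le k-1$, a
contradiction.
\end{proof}

\begin{lemma}[A bound from the spectral moments]
\label{lem:spectral}
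Apply Lemma~\ref{lem:centre} to a packing $P$, with any $b>0$, and
put
\begin{equation}
\label{eq:B}
 B=(n+2b)^2+4nb^2+D^{1/3}\bigl((n+2b)^3+8nb^3\bigr)^{2/3}.
\end{equation}
Then $2g(P)B\ge(n-|L|)^4$.
\end{lemma}

\begin{proof}
We may assume that $|L|<n$, so that $T$ is nonempty. Let $\gamma$ be
the column with entries $\gamma_i=\sqrt{w_i}$ for $i\in T$, and
define
\[
 V_{ij}=\frac{\gamma_i\gamma_jA_{ij}}{a_ia_j}\qquad(i,j\in T).
\]
The matrix $V$ is nonnegative and has at most $2g(P)$ nonzero
entries. By \eqref{eq:y},
\begin{equation}
\label{eq:V}
 V=\gamma\gamma^{\T}+\Delta-Y,
\end{equation}
where $\Delta$ is diagonal with entries $w_i/a_i^2\in[0,2b]$, and
$Y$ is the Gram matrix of the vectors $\gamma_iy_i$. The matrix $Y$
is positive semidefinite of rank at most $D$, and $Y\gamma=0$.

It follows from \eqref{eq:V} and the min--max principle that the
largest eigenvalue of $V$ is at most $n+2b$, that all other
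eigenvalues are at most $2b$, and that at most $D$ eigenvalues are
negative. Since $\tr(V^3)\ge0$, the negative eigenvalues $\mu$
satisfy
\[
 \sum_{\mu<0}|\mu|^3\le(n+2b)^3+8nb^3.
\]
H\"older's inequality gives
$\sum_{\mu<0}\mu^2\le D^{1/3}(\sum_{\mu<0}|\mu|^3)^{2/3}$. Adding
the squares of the positive eigenvalues, we obtain $\tr(V^2)\le B$.
Finally,
\[
\begin{alignedat}{2}
 (n-|L|)^2&\le\|\gamma\|^4
 &&\quad\text{(by $w_i=1$ outside $L$)}\\
 &\le\gamma^{\T}V\gamma
 &&\quad\text{(by \eqref{eq:V} and $Y\gamma=0$)}\\
 &\le\sum_{i,j}V_{ij}
 &&\quad\text{(by $0\le\gamma_i\le1$)}\\
 &\le\sqrt{2g(P)\tr(V^2)}
 &&\quad\text{(by Cauchy--Schwarz)}.
\end{alignedat}
\]
Squaring gives the result.
\end{proof}

\begin{lemma}[A bound from the cubes of the inner products]
\label{lem:cubes}
Apply Lemma~\ref{lem:centre} to a packing $P$, with any $b>0$, and
let $c'$ be the number of contacts disjoint from $L$. For every real
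$s\ge1$,
\begin{equation}
\label{eq:cubes}
 2(3s^2-1)\,c'\le4s^3g(P)+n(1+2b)^3.
\end{equation}
\end{lemma}

\begin{proof}
Put $f(t)=t^3-3s^2t$. By \eqref{eq:tensor} and the last identity in
\eqref{eq:y},
\[
 \sum_{i,j\in T}w_iw_jf(\ip{y_i}{y_j})\ge0.
\]
Each diagonal term is at most $(1+2b)^3$. Since
$f(t)-2s^3=(t+s)^2(t-2s)$, we have $f(t)\le2s^3$ for $t\le1$. Thus
the two terms belonging to a gap contribute at most $4s^3$. The two
terms belonging to a contact contribute $2w_iw_j(1-3s^2)\le0$, and
$w_iw_j=1$ if the contact is disjoint from $L$. Adding these
contributions proves \eqref{eq:cubes}.
\end{proof}

For the last estimate, we first pass to a subpacking whose contacts
cross every large cut. We then use the higher moments to construct a
map that is almost constant along contacts but has a large spread.

\begin{lemma}[Packings of superpolynomial size]
\label{lem:superpoly}
If $d\to\infty$ and $\log n/\log d\to\infty$, then $c(n,d)=o(n^2)$.
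\end{lemma}

\begin{proof}
Suppose that, for some fixed $0<\delta<1$, there is a sequence of
such packings $P$ with $c(P)\ge\delta n^2$. Choose a nonempty
subpacking $P'$ that maximizes $c(P')/|P'|^{3/2}$. Then
\[
 |P'|^2\ge c(P')\ge\delta n^{1/2}|P'|^{3/2}\ge\delta|P'|^2,
\]
and in particular $|P'|\ge\delta^2n$. Replacing $P$ by $P'$, we may
assume that $P$ itself is a maximizer.

Split $P$ into parts of sizes $xn$ and $(1-x)n$. By maximality, the
number of contacts between the parts is at least
\[
 \bigl(1-x^{3/2}-(1-x)^{3/2}\bigr)c(P)\ge x(1-x)\,\delta n^2,
\]
where we used $\sqrt x\le(1+x)/2$ and $\sqrt{1-x}\le1-x/2$. Let $\E$
denote expectation over independent uniform indices $i,j$, and let
$\chi$ be the indicator that $\{i,j\}$ is a contact. We have shown
that
\begin{equation}
\label{eq:expansion}
 \E\bigl[\chi\,\|f_i-f_j\|\bigr]\ge\delta\,\E\|f_i-f_j\|
\end{equation}
whenever all $f_i\in\{0,1\}$. Integrating over level sets extends
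\eqref{eq:expansion} to real $f_i$. Averaging over orthogonal
projections onto lines extends it to $f_i\in\R^D$.

Apply Lemma~\ref{lem:centre} with $b=D$. By
\eqref{eq:exceptional-two}, $|L|\le11D$. Keep the vectors $y_i$ for
$i\notin L$, and set $y_i=0$ for $i\in L$. By \eqref{eq:y},
\begin{equation}
\label{eq:almost-centred}
 \|y_i\|^2\le3D,\qquad
 \|\E y_i\|\le\frac{11D\sqrt{3D}}{n}=o(1).
\end{equation}
Put $X=\ip{y_i}{y_j}$, and let $\chi'$ be the indicator that
$\{i,j\}$ is a contact disjoint from $L$. Then $X\le1$ when
$i\ne j$, and $X=1$ when $\chi'=1$. Also $\E\chi'\ge2\delta-o(1)$.

Fix an integer $k\ge1$, and write $t_+=\max\{t,0\}$. For large $d$,
\[
 \E X_+^{2k+1}\le1+\frac{(3D)^{2k+1}}{n}\le2.
\]
Since $\E X^{2k+1}\ge0$ by \eqref{eq:tensor}, this gives
$\E|X|^{2k+1}\le4$. Hence
\begin{equation}
\label{eq:bounded-moments}
 \E X^2\le4,\qquad\E X^{2k}\le4.
\end{equation}

Fix $0<\theta\le1/4$, to be chosen in terms of $\delta$. Let
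$\Sigma=\E\,y_iy_i^{\T}$. Let $R$ be the matrix obtained from
$\Sigma$ by keeping its eigenvectors and replacing each eigenvalue
$\mu$ by $\min\{1,\mu/\theta\}$. Since $\tr(\Sigma^2)=\E X^2$, we
have $\tr(R^2)\le4/\theta^2$. Define
\[
 f_i=R^{1/2}y_i,\qquad Q_i=\|f_i\|^2,\qquad Z=X-\ip{f_i}{f_j}.
\]
We claim that $Q_i$ rarely exceeds $1$ by much, and that $Z$ is
small.

Let $\xi,\xi'$ be centred Gaussian vectors with covariance $R$,
independent of each other and of $i,j$. Let
$r_1,\ldots,r_D\in[0,1]$ be the eigenvalues of $R$, and put
$u=1/(1+\theta)$. By concavity of the logarithm,
$1-u^2r_\ell^2\ge(1-u^2)^{r_\ell^2}$. Therefore
\[
 \E e^{u\ip{\xi}{\xi'}}=\prod_{\ell=1}^D(1-u^2r_\ell^2)^{-1/2}
 \le(1-u^2)^{-2/\theta^2}=:C_\theta^2.
\]
The odd moments of $\ip{\xi}{\xi'}$ vanish, so
$\E\ip{\xi}{\xi'}^{2k}\le(2k)!\,(1+\theta)^{2k}C_\theta^2$. It
follows that
\[
\begin{alignedat}{2}
 (2k-1)!!\,\E Q_i^k&=\E\ip{y_i}{\xi}^{2k}
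 &&\quad\text{(by the Gaussian moment formula)}\\
 &=\bigl\langle\E y_i^{\otimes2k},\,\E\xi^{\otimes2k}\bigr\rangle\\
 &\le\bigl(\E X^{2k}\bigr)^{1/2}
     \bigl(\E\ip{\xi}{\xi'}^{2k}\bigr)^{1/2}
 &&\quad\text{(by Cauchy--Schwarz)}\\
 &\le2\sqrt{(2k)!}\,(1+\theta)^kC_\theta
 &&\quad\text{(by \eqref{eq:bounded-moments})}.
\end{alignedat}
\]
Since $(2k)!\le2k\,((2k-1)!!)^2$, we can choose $k$, depending only
on $\theta$, so that
\[
 \E Q_i^k\le2\sqrt{2k}\,(1+\theta)^kC_\theta\le\theta(1+2\theta)^k.
\]
Bounding the values $Q_i\le1+2\theta$ and $Q_i>1+2\theta$
separately, we obtain
\begin{equation}
\label{eq:Q}
 \E(Q_i-1)_+\le2\theta+\frac{\E Q_i^k}{(1+2\theta)^{k-1}}\le4\theta.
\end{equation}
In particular, $\tr(R\Sigma)=\E Q_i\le2$. As
$Z=y_i^{\T}(I-R)y_j$, summing over the eigenvalues $\mu$ of $\Sigma$
gives
\begin{equation}
\label{eq:Z}
 \E Z^2=\sum_{\mu<\theta}\mu^2\Bigl(1-\frac\mu\theta\Bigr)^2
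 \le\theta\tr(R\Sigma)\le2\theta.
\end{equation}

When $\chi'=1$, we have $\|f_i-f_j\|^2=(Q_i-1)+(Q_j-1)+2Z$. Thus
\eqref{eq:Q} and \eqref{eq:Z} give
\[
 \E\bigl[\chi'\|f_i-f_j\|^2\bigr]\le8\theta+2\sqrt{2\theta}
 \le7\sqrt\theta.
\]
A random pair meets $L$ with probability at most $22D/n$, and
$\|f_i\|\le\sqrt{3D}$. Hence
\begin{equation}
\label{eq:along-contacts}
 \E\bigl[\chi\,\|f_i-f_j\|\bigr]\le3\theta^{1/4}+o(1).
\end{equation}
On the other hand,
\[
 \bigl(\E\|f_i\|\bigr)^2\ge\E|\ip{f_i}{f_j}|
 \ge\E|X|-\E|Z|\ge2\delta-\sqrt{2\theta}-o(1).
\]
By Jensen's inequality and \eqref{eq:almost-centred},
$\E\|f_i-f_j\|\ge\E\|f_i\|-o(1)$. If $\sqrt{2\theta}\le\delta$, then
\eqref{eq:expansion} and \eqref{eq:along-contacts} yield
$3\theta^{1/4}\ge\delta^{3/2}-o(1)$. This is false once $\theta$ is
sufficiently small in terms of $\delta$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:main-proof}

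In both proofs, $P$ denotes a packing of $n$ balls in $\R^d$ with
$c(n,d)$ contacts.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
For (i), a regular simplex gives $g(n,d)=0$ for $n\le d+1$. No $d+2$
points are pairwise equidistant, and two regular simplices with a
common facet form a packing with one gap. Thus $g(d+2,d)=1$. For
$d+3\le n\le2d$, the $d$ standard basis vectors and the negatives of
$n-d$ of them form a packing with $n-d$ gaps. It is optimal by
Lemma~\ref{lem:small}.

The upper bound in \eqref{eq:order} follows from
\eqref{eq:norm-all}. For the lower bound, we may assume that
$\varepsilon\le1$. Let $d$ be large and $n\ge(2+\varepsilon)d$. We
treat the two terms separately.

First apply Lemma~\ref{lem:centre} with
$b=(54/\varepsilon)^{1/3}D^{2/3}$. The integer
$s=\lfloor(2+\varepsilon/2)d\rfloor$ is at most $3D$, so the right
side of \eqref{eq:exceptional-one} is at most
$(2+\varepsilon/4+o(1))d<s$. Lemma~\ref{lem:exceptional} therefore
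gives
\[
 |L|<(2+\varepsilon/2)d,\qquad n-|L|\ge\varepsilon n/6.
\]
For this $b$, the quantity in \eqref{eq:B} satisfies
\[
 B=n^2D^{1/3}\bigl(1+O_\varepsilon(D^{-1/3}+D/n)\bigr).
\]
By Lemma~\ref{lem:spectral}, there is
$\kappa_1=\kappa_1(\varepsilon)>0$ such that
\begin{equation}
\label{eq:first-term}
 g(n,d)\ge\kappa_1\,\frac{n^2}{d^{1/3}}.
\end{equation}
The same estimates, with $\varepsilon=1$, show that
\begin{equation}
\label{eq:first-term-sharp}
 g(n,d)\ge\left(\frac12-o(1)\right)\frac{n^2}{d^{1/3}}
 \qquad\text{if }d\to\infty\text{ and }n/d\to\infty.
\end{equation}

If $n<22D$, then $n^4d^{-3}\le n^2d^{-1/3}$ for large $d$, and
\eqref{eq:first-term} suffices. Now let $22D\le n\le d^{3/2}$. We
show that $g(P)\ge\kappa_2n^4d^{-3}$ for an absolute constant
$\kappa_2>0$. Since $n^2\le d^3$, we may assume that
$g(P)\le n^2/32$. Apply Lemma~\ref{lem:centre} with $b=22D^2/n$.
Then $\sqrt{2D}\le b\le D$, so $|L|\le n/2$ by
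\eqref{eq:exceptional-two}. In the notation of
Lemma~\ref{lem:cubes},
\[
 c'\ge\frac{n(n-2)}{8}-g(P)\ge\frac{n^2}{16}.
\]
Take
\[
 s=\Bigl(\frac{216\,b^3}{n}\Bigr)^{1/2}
 =132^{3/2}\,\frac{D^3}{n^2}\ge1.
\]
Then
\[
\begin{alignedat}{2}
 \frac{s^2n^2}{4}&\le2(3s^2-1)\,c'
 &&\quad\text{(by $s\ge1$, $c'\ge n^2/16$)}\\
 &\le4s^3g(P)+27nb^3
 &&\quad\text{(by \eqref{eq:cubes}, $b\ge1$)}\\
 &=4s^3g(P)+\frac{s^2n^2}{8}
 &&\quad\text{(by the choice of $s$)}.
\end{alignedat}
\]
Hence $g(P)\ge n^2/(32s)\ge\kappa_2n^4d^{-3}$. Together with
\eqref{eq:first-term}, this proves (ii).

The lower bound in (iii) is \eqref{eq:first-term-sharp}. For the
upper bound, let $q$ be the largest prime with $q^3+q\le d$. By the
prime number theorem, $q=(1-o(1))d^{1/3}$, so $q^4\ge n$ for large
$d$. By \eqref{eq:monotone} and \eqref{eq:norm} with $r=q$, we have
$g(n,d)\le\binom n2/q$, which proves (iii).
\end{proof}

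\begin{proof}[Proof of Theorem~\ref{thm:density}]
We start with \eqref{eq:mantel}. If $n\le2D+1$, then
$c(P)\le\binom n2\le nD$. Otherwise apply Lemma~\ref{lem:centre}
with $b=\sqrt{2D}$. Since $D\ge2$, we have $2\le b\le D$ and
$1+2b\le5b/2$. Therefore
\[
\begin{alignedat}{2}
 c(P)&\le c'+n|L|\\
 &\le g(P)+\frac n4\Bigl(\frac{5b}{2}\Bigr)^3+n|L|
 &&\quad\text{(by \eqref{eq:cubes} with $s=1$)}\\
 &\le g(P)+12nD^{3/2}+8nD^{3/2}
 &&\quad\text{(by \eqref{eq:exceptional-two})}.
\end{alignedat}
\]
As $c(P)+g(P)\le n^2/2$, this gives \eqref{eq:mantel}.

If $n=o(d^{3/2})$, then $\rho(n,d)\to1$ by \eqref{eq:norm-all}.
Otherwise there is $0<\gamma\le1$ such that $n\ge\gamma d^{3/2}$
along a subsequence. Put $n_0=\lfloor\gamma d^{3/2}\rfloor$. By
\eqref{eq:monotone} and Theorem~\ref{thm:gaps}(ii) with
$\varepsilon=1$, along this subsequence we have
\[
 1-\rho(n,d)\ge1-\rho(n_0,d)\ge\frac{2\kappa n_0^2}{d^3}
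 =2\kappa\gamma^2-o(1).
\]
This proves (i). Part (ii) follows from \eqref{eq:mantel} and
Lemma~\ref{lem:kerdock}.

Finally, if $\log n/\log d\to\infty$, then $\rho(n,d)\to0$ by
Lemma~\ref{lem:superpoly}. Otherwise $n\le d^a$ along a subsequence,
for some integer $a\ge1$. Lemma~\ref{lem:RS} then shows that
$\rho(n,d)$ does not tend to $0$, and (iii) follows.
\end{proof}

\section*{Statement on the use of generative AI tools}

The arguments and text of this paper were produced by an AI system.
They have not been independently refereed or formally verified.

\end{document}
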